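# Three file groups by counting inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Dong's main theorem says that the optimal popularity-first placement for coded caching divides the files into at most three groups, whatever their popularities. We prove it in a few lines. The problem is a linear program with $NK$ unknowns and $NK+2$ inequalities. At an optimal vertex at most two inequalities are strict, and each boundary between groups needs a strict one. The same count gives the solution in closed form. Two examples show that the statement cannot be extended to all tied optima or to unrestricted placements.

## 1. The theorem and earlier work

There are $N$ files and $K$ users, each with a cache of size $M\in[0,N]$. The users' demands $d_1,\dots,d_K$ are independent, and each equals $n$ with probability $p_n$, where $p_1\ge\dots\ge p_N$.

A *placement* is an array of numbers $a_{n,l}\ge0$, for $1\le n\le N$ and $0\le l\le K$, with

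$$\sum_{l=0}^K\binom Kl a_{n,l}=1\qquad\text{for every }n.\tag{1}$$

Here $a_{n,l}$ is the fraction of file $n$ stored by a given set of $l$ users and by no one else. Under Maddah-Ali–Niesen delivery [6] with zero padding, the memory used and the average rate are

$$\mu(a)=\sum_{n=1}^N\sum_{l=1}^K\binom{K-1}{l-1}a_{n,l},\qquad
R(a)=\mathbb E\sum_{\emptyset\ne S\subseteq\{1,\dots,K\}}\ \max_{k\in S}\,a_{d_k,|S|-1}.$$

A placement is *popularity-first* if $a_{n,l}\ge a_{n+1,l}$ for all $n<N$ and $l\ge1$. Deng and Dong [1] define two problems:

- **P0:** minimize $R(a)$ over all placements with $\mu(a)\le M$.
- **P1:** minimize $R(a)$ over popularity-first placements with $\mu(a)\le M$.

A *file group* is a maximal set of files with the same vector $a_n=(a_{n,0},\dots,a_{n,K})$. Their main theorem [1, Theorem 1] concerns P1.

**Theorem 1.** *For all $N$, $K$, $M$ and $p$, problem P1 has an optimal placement with at most three file groups.*

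The statement in [1] speaks of "the" optimal placement. Whenever the optimum is unique, Theorem 1 is literally that statement. Section 4 shows that the optimum is unique for almost every $p$, and that when there are ties "an optimal" cannot be replaced by "every optimal".

### Earlier arguments

I know of two.

**Deng and Dong** [1, Appendix B] start from a formula for $R$ in terms of order statistics of the demands [4]. They introduce four families of multipliers and list thirteen families of Karush–Kuhn–Tucker conditions. Assuming four groups, they derive three linear equations in two unknowns. They declare the system inconsistent because its coefficient matrix has full rank. This step has a gap, since such a system can be consistent (see Example 4). Four further appendices determine the shape of the groups. The result is carried over to a modified delivery scheme in [5].

**Saberali, Lampe and Blake** [2] earlier stated a three-group theorem for P0, and described the optimum as memory sharing between two "base cases". They use Lagrangian duality, the Lovász extension of a submodular function, and the extreme points of the associated norm ball. For P0 the statement is false (Example 5), but their description is correct for P1 (Corollary 2).

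### What is new

The main contribution is the proof in Section 2. It needs no multipliers, duality, submodularity or formula for the rate, and it quotes no lemma.

Its ingredients are known, and each is reproved below. The first step is [1, Lemma 1], the linearity of $R$ appears in [3, 4], and the Fact is textbook linear programming [8, Chapter 2]. The new observation is that these leave only two more inequalities than unknowns, and that this alone proves the theorem.

Sections 3 and 4 are complements that the proof does not use. As far as I know, the results of Section 4 are also new.

## 2. The proof

**Fact.** *An affine function on a nonempty bounded polyhedron in $\mathbb R^D$ has a minimizer at which at least $D$ of the defining inequalities are tight.*

Indeed, take a minimizer $x$ of largest Euclidean norm. If fewer than $D$ inequalities are tight at $x$, some $v\ne0$ is orthogonal to all their normals. For small $\varepsilon>0$ both points $x\pm\varepsilon v$ are feasible, and hence both are minimizers. One of them has larger norm than $x$, a contradiction.

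**Proof of Theorem 1.** Use (1) to eliminate each $a_{n,0}$, leaving $NK$ unknowns. Put $a_{N+1,l}=0$. The feasible set of P1 is defined by the $NK+2$ inequalities

$$a_{n,l}\ge a_{n+1,l}\quad(1\le n\le N,\ 1\le l\le K),\qquad a_{1,0}\ge0,\qquad \mu(a)\le M,\tag{2}$$

because these imply $a_{n,l}\ge a_{N+1,l}=0$ for $l\ge1$ and, by (1), $a_{n,0}\ge a_{1,0}\ge0$. The set is bounded and contains the origin.

On this set, each maximum in $R$ is attained at a user $k\in S$ with the smallest $d_k$. This follows from (2) if $|S|\ge2$ and is trivial if $|S|=1$. That user does not depend on $a$, so $R$ is affine.

By the Fact, some optimum makes at least $NK$ of the inequalities (2) tight, so **at most two are strict**. If $a_n\ne a_{n+1}$, then by (1) the inequality $a_{n,l}\ge a_{n+1,l}$ is strict for some $l\ge1$. Hence the sequence $a_1,\dots,a_N$ changes at most twice, and there are at most three groups. ∎

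The proof never uses the distribution of the demands. It also works if the sum in $R$ runs over any family of sets $S$ determined by the demands. So it covers correlated and user-dependent demands, as well as the three-group theorem for the modified scheme in [5].

## 3. The closed form

The slacks in (2) are memory-sharing weights. For $1\le m\le N$ and $1\le l\le K$, let $B_{m,l}$ be the placement whose only nonzero entries are

$$a_{n,l}=1\Big/\binom Kl\quad(n\le m),\qquad a_{n,0}=1\quad(n>m).$$

Let $B_{0,0}$ be the placement that caches nothing. Write $q_m=\sum_{n>m}p_n$. The memory and rate of $B_{m,l}$ are

$$\mu_{m,l}=\frac{ml}K,\qquad \rho_{m,l}=Kq_m+\frac{K-l}{l+1}\bigl(1-q_m^{\,l+1}\bigr).\tag{3}$$

The first term of $\rho_{m,l}$ counts requests for uncached files. The second counts the $\binom K{l+1}$ sets of size $l+1$, each of which costs $1/\binom Kl$ unless all its users request uncached files.

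Let $f:[0,N]\to\mathbb R$ be the lower convex envelope of the $NK+1$ points $z_{m,l}=(\mu_{m,l},\rho_{m,l})$.

**Corollary 2.** *The optimal value of P1 is $f(M)$. It is attained by a placement $tB_{m,l}+(1-t)B_{m',l'}$ with $m\le m'$ and $0\le t\le1$.*

*Proof.* For a popularity-first placement $a$, define the nonnegative weights

$$w_{0,0}=a_{1,0},\qquad w_{m,l}=\binom Kl(a_{m,l}-a_{m+1,l}).$$

Telescoping gives $\sum_{m\ge n}w_{m,l}=\binom Kl a_{n,l}$ for $l\ge1$. Together with (1), this yields

$$\sum_i w_i=1,\qquad a=\sum_i w_iB_i,\tag{4}$$

where $i$ runs over the $NK+1$ indices. At the optimum found in Section 2, at most two weights are nonzero.

Conversely, every convex combination of the $B_i$ is popularity-first. Since $\mu$ and $R$ are affine on such placements, the pairs $(\mu(a),R(a))$ fill the convex hull of the $z_i$. The function $f$ is convex and nonnegative with $f(N)=0$, so it is nonincreasing. The least rate with memory at most $M$ is therefore $f(M)$. ∎

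Say that data stored by exactly $l$ users is at *level* $l$. The groups in Corollary 2 are as follows, where some may be empty or coincide.

| Files | Fraction $t$ | Fraction $1-t$ |
|---|---|---|
| $n\le m$ | level $l$ | level $l'$ |
| $m<n\le m'$ | uncached | level $l'$ |
| $n>m'$ | uncached | uncached |

For this optimum, the finer structure results of [1] (Propositions 1–4 and Corollary 1) can be read from the table. For example, a third group is never cached, and each $a_n$ has at most two nonzero entries.

## 4. The exact scope of the theorem

Three groups can be necessary. Take $K=1$, $N=3$, $M=3/2$ and distinct popularities. The unique optimum stores all of file 1, half of file 2 and none of file 3.

### Uniqueness and ties

**Proposition 3.** *Fix $N$ and $K$. For all $p$ outside a null subset of the probability simplex, P1 has a unique optimum for every $M\in[0,N]$.*

*Proof.* We first show that, for almost every $p$, no three points $z_i$ with distinct indices lie on a nonvertical line.

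Given three indices, choose numbers $\alpha_i$, not all zero, with $\sum\alpha_i=\sum\alpha_i\mu_i=0$. This choice does not depend on $p$. If the three points lie on a nonvertical line, then $\sum\alpha_i\rho_i=0$. This sum is a polynomial in $q_1,\dots,q_{N-1}$, which are coordinates on the simplex. It suffices to show that the polynomial is not identically zero.

For $1\le m<N$, the polynomials $\rho_{m,1},\dots,\rho_{m,K}$ involve only $q_m$. Their degrees are positive and distinct: $l+1$ for $l<K$, and $1$ for $l=K$. So if the sum vanished identically, every $\alpha_{m,l}$ with $1\le m<N$ would be zero. The remaining points are

$$\Bigl(\frac{Nl}K,\ \frac{K-l}{l+1}\Bigr),\qquad 0\le l\le K.$$

These are distinct points of a strictly convex curve, so any three or fewer are affinely independent. All the $\alpha_i$ would then vanish, a contradiction.

Now take such a $p$ with $p_N>0$. By (3), $f>0$ on $[0,N)$, so every linear piece of $f$ has negative slope. Choose a maximal piece whose domain contains $M$, and let $L$ be the affine function extending it. Its endpoints are two of the $z_i$, and all the others lie strictly above $L$. For any optimum $a$, (4) gives

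$$f(M)=\sum_i w_i\rho_i\ \ge\ \sum_i w_iL(\mu_i)=L(\mu(a))\ \ge\ L(M)=f(M).$$

So only the two endpoints have nonzero weight, and $\mu(a)=M$. These conditions determine $a$. ∎

The exceptional set cannot be removed, even when the popularities are distinct.

**Example 4 (a tied optimum of P1 with four groups).** Let $K=2$, $N=4$, $M=1$ and $p=(0.42,\,0.28,\,0.24,\,0.06)$. By (3),

$$z_{1,1}=(0.5,\,1.4918),\qquad z_{2,1}=(1,\,1.055),\qquad z_{3,1}=(1.5,\,0.6182).$$

These lie on the line $L(x)=1.9286-0.8736x$. The other six points lie above it:

$$(0,\,2),\quad(1,\,1.16),\quad(2,\,0.5),\quad(2,\,0.6),\quad(3,\,0.12),\quad(4,\,0).$$

Hence $f(1)=1.055$, and $\frac13(B_{1,1}+B_{2,1}+B_{3,1})$ is optimal. Its entries $a_{n,1}$ are $\frac12,\frac13,\frac16,0$, so it has four groups. The two-group placement $B_{2,1}$ is also optimal, in agreement with Theorem 1.

### Unrestricted placements

Deng and Dong treat P0 as equivalent to P1, citing [3, Theorem 2]. Our proof does not use this equivalence. In fact it is false, and so is the three-group statement for P0.

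**Example 5 (the unique optimum of P0 has four groups).** Let $K=2$, $N=4$, $M=7/4$ and $p=(12,4,3,1)/20$. Put $y_{n,l}=\binom2l a_{n,l}$, so that each vector $y_n$ sums to 1. Then

$$\mu=\sum_n\bigl(\tfrac12y_{n,1}+y_{n,2}\bigr),\qquad
R=2\sum_np_ny_{n,0}+\tfrac12\,\mathbb E\max(y_{d_1,1},\,y_{d_2,1}).$$

Let $J$ be whichever of $d_1,d_2$ comes first in the list $2,3,1,4$. For $n=1,2,3,4$, the values of $400\Pr[J=n]$ are

$$13^2-1^2=168,\qquad 20^2-16^2=144,\qquad 16^2-13^2=87,\qquad 1.$$

The maximum in $R$ is at least $y_{J,1}$. Therefore $800R+306\mu\ge\sum_{n,l}c_{n,l}\,y_{n,l}$, with the following coefficients. Row minima are in bold.

| $c_{n,l}$ | $l=0$ | $l=1$ | $l=2$ |
|---|---|---|---|
| $n=1$ | 960 | 321 | **306** |
| $n=2$ | 320 | **297** | 306 |
| $n=3$ | **240** | **240** | 306 |
| $n=4$ | **80** | 154 | 306 |

The row minima sum to 923. So every feasible placement satisfies

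$$R\ge\frac{923-306\cdot\frac74}{800}=\frac{31}{64}.$$

Equality requires that $\mu=7/4$ and that $y$ be supported on the bold entries. This forces

$$y_1=(0,0,1),\qquad y_2=(0,1,0),\qquad y_3=(\tfrac12,\tfrac12,0),\qquad y_4=(1,0,0).$$

This placement attains the bound, because $y_{2,1}\ge y_{3,1}\ge y_{1,1}\ge y_{4,1}$ makes the maximum equal to $y_{J,1}$. It is therefore the unique optimum of P0. (Files 1 and 2 follow the pattern of a two-user, two-file example in [7].)

The optimum is not popularity-first, since $y_{1,1}<y_{2,1}$. It gives the four files four different amounts of memory, namely $1,\frac12,\frac14,0$. This contradicts both [3, Theorem 2] and the three-group claim of [2]. The popularity-first constraint in Theorem 1 is therefore essential.
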